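\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{op}{Open Problem}
\numberwithin{equation}{section}

\title{Geometrically Perfect Codes over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code is geometrically perfect if the convex hull of its codewords is the intersection of the polytopes of its parity checks. These are the codes for which linear programming decoding can be made exact, and the binary ones were characterized by Barahona and Gr\"otschel. We classify them over every other finite field. Over $\bF_4$ they are the series-parallel codes. Over $\bF_q$ with $q\neq 2,4$ they are the codes with a cycle-free Tanner graph.
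\end{abstract}

\noindent\textbf{Key words.} Linear programming decoding, Codeword polytopes, Nonbinary codes, Matroids

\smallskip
\noindent\textbf{AMS subject classifications.} 94B35, 52B12, 05B35

\section{Introduction}
\label{sec:intro}
Maximum-likelihood decoding of a linear code on a memoryless channel amounts to minimizing a linear function over the convex hull of the codewords. This polytope is usually too complicated to work with. Linear programming decoding replaces it by the intersection of simpler polytopes, one for each parity check. The method was introduced for binary codes by Feldman, Wainwright and Karger \cite{fwk}, and for larger alphabets by Flanagan, Skachek, Byrne and Greferath \cite{fsbg}.

The relaxation depends on which checks are used, and it is tightest when every word of the dual code is included. Following Kashyap \cite{kashyap}, a code is called \emph{geometrically perfect} if this tightest relaxation equals the convex hull. Equivalently, some set of checks makes the linear program return the maximum-likelihood value for every cost vector. Codes with a cycle-free Tanner graph have this property, because consistent local distributions on a tree can be glued together \cite{wj}. They form a very restricted class \cite{etv}.

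Over $\bF_2$ there are many more geometrically perfect codes, including the cycle code of every graph. Barahona and Gr\"otschel \cite{bg}, using Seymour's theorem on sums of circuits \cite{seymour}, characterized them by three excluded minors. Kashyap \cite{kashyap} developed the consequences for coding theory.

To our knowledge, no such characterization has been given over any other field. One difficulty is that the polytope of even a single check is poorly understood. Rosnes and Helmling \cite{rh} described it over $\bF_3$ and constructed families of its facets over larger prime fields. Over $\bF_4$ it is the Kimura-3 polytope of phylogenetics, whose inequalities were determined by Mauhar, Rusinko and Vernon \cite{mrv}. The closest classification that we know of is due to Abdi and Lee \cite{al}, who determined when the clutter of a subspace of $\bF_q^n$ is ideal. That question concerns covering inequalities rather than parity checks, but $\bF_4$ is exceptional there too.

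In this article we determine the geometrically perfect codes over every finite field with more than two elements. A code over $\bF_4$ is geometrically perfect exactly when its matroid is series-parallel. Over every remaining field, a code is geometrically perfect exactly when it has a cycle-free Tanner graph. The proof that there are no other examples does not require the facets of the check polytopes.

\subsection*{Outline of Article}
In \S\ref{sec:background} we define the two polytopes and record the operations that preserve their equality. In \S\ref{sec:quaternary} we identify the relaxation of a quaternary code with that of a binary code of three times the length, and deduce that series-parallel codes over $\bF_4$ are geometrically perfect. In \S\ref{sec:fractional} we show that a check imposes no condition once three of its coordinates are close to uniform, and use this to construct points of the relaxation outside the convex hull. These results are combined in \S\ref{sec:proof} to prove the classification, Theorem~\ref{thm:main}. We end with some open problems.

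\section{Polytopes for Linear Codes}
\label{sec:background}
Throughout, $\bF=\bF_q$ has characteristic $p$, and $\Tr:\bF\to\bF_p$ is the trace. Every $\bF_p$-linear functional on $\bF$ has the form $z\mapsto\Tr(tz)$. A \emph{code} is a linear subspace $C\subseteq\bF^n$, and a \emph{check} is a word of the dual code $C^\perp$. Two codes are \emph{equivalent} if they differ by permuting the coordinates and multiplying them by nonzero scalars.

Let $\Delta\subseteq\bR^q$ be the simplex of probability distributions on $\bF$. We identify each element of $\bF$ with the corresponding vertex of $\Delta$, so that words become vertices of $\Delta^n$.

\begin{definition}[\cite{fwk,fsbg,kashyap}]
The \emph{codeword polytope} $P(C)$ is the convex hull of $C$ in $\Delta^n$. For $h\in\bF^n$, let $P_h$ be the codeword polytope of $\{x\in\bF^n:h\cdot x=0\}$, and put
\[
Q(C)=\bigcap_{h\in C^\perp}P_h .
\]
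The code $C$ is \emph{geometrically perfect} if $Q(C)=P(C)$.
\end{definition}

Clearly $P(C)\subseteq Q(C)$. We will describe both polytopes in terms of random variables. A point $\mu=(\mu_1,\dots,\mu_n)$ lies in $P(C)$ if and only if there is a random codeword $X$ such that $X_j$ has law $\mu_j$ for all $j$. It lies in $Q(C)$ if and only if, for each check $h$ separately, there is a random word $X$ with these laws and with $h\cdot X=0$.

The matroid $M(C)$ is the matroid of the columns of a generator matrix of $C$. \emph{Puncturing} $C$ at $j$ removes coordinate $j$, and deletes $j$ from $M(C)$. \emph{Shortening} $C$ at $j$ keeps only the codewords with $x_j=0$ and then removes coordinate $j$, and it contracts $j$ in $M(C)$. Our matroid notation follows Oxley \cite{oxley}.

For $q=2$ we identify $\Delta$ with $[0,1]$. The polytope of the check $(1,\dots,1)$ is then the \emph{parity polytope} $PP_n$, the convex hull of the vectors of even weight in $\{0,1\}^n$.

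\begin{theorem}[\cite{bg,seymour}; see also \cite{kashyap}]
\label{thm:binary}
A binary code $C$ is geometrically perfect if and only if $M(C)$ has no minor isomorphic to $F_7$, $R_{10}$ or $M(K_5)$. In particular, puncturing a geometrically perfect binary code gives a geometrically perfect code.
\end{theorem}

We now introduce the two classes that appear over larger fields. For an arbitrarily oriented graph $G=(V,E)$, possibly with loops and parallel edges, let
\[
C(G)=\{(y_v-y_u)_{uv\in E}:y\in\bF^V\}.
\]
Its matroid is the cycle matroid $M(G)$. The \emph{Tanner graph} of a set $H$ of checks is the bipartite graph that joins $h\in H$ to each coordinate in its support.

\begin{definition}
A code is \emph{series-parallel} if it is equivalent to $C(G)$ for a graph $G$ with no $K_4$ minor. A code $C$ is \emph{cycle-free} if $C^\perp$ has a spanning set whose Tanner graph is a forest.
\end{definition}

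We use the following standard facts, all of which can be found in \cite{oxley}. A matroid is binary if and only if it has no $U_{2,4}$ minor. The Fano matroid $F_7$ is representable only in characteristic two. Two codes over $\bF$ with the same binary matroid are equivalent \cite{bl}. Finally, a matroid with no $U_{2,4}$ or $M(K_4)$ minor is the cycle matroid of a graph with no $K_4$ minor \cite{brylawski}. Hence $C$ is series-parallel whenever $M(C)$ has neither of these two minors.

The next result is well known (see \cite{wj}), and we include its short proof.

\begin{theorem}
\label{thm:tree}
Every cycle-free code is geometrically perfect.
\end{theorem}
\begin{proof}
Take a spanning set of nonzero checks whose Tanner graph is a forest. Root each component at a coordinate, and list the checks $h_1,\dots,h_r$ in order of their distance from the root. The support of each $h_i$ meets the union of the earlier supports in at most one coordinate.

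Let $\mu\in Q(C)$, and choose for each $i$ a random word witnessing $\mu\in P_{h_i}$. For $i=1,\dots,r$, sample the new coordinates in the support of $h_i$ from this random word, conditioned on the value already given to the shared coordinate if there is one. Sample each remaining coordinate $j$ from $\mu_j$. The result satisfies every $h_i$ and has marginals $\mu$, so $\mu\in P(C)$.
\end{proof}

We will see that puncturing does not preserve geometric perfection in general. We therefore work with a smaller set of operations.

\begin{definition}
A \emph{reduction} of $C$ is a code obtained from $C$ by repeatedly shortening, passing to an equivalent code, or puncturing a coordinate that is a scalar multiple of another coordinate.
\end{definition}

Shortening at an identically zero coordinate simply removes it. Thus the simplification of any contraction of $M(C)$ is the matroid of a reduction of $C$.

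\begin{lemma}
\label{lem:reduction}
Every reduction of a geometrically perfect code is geometrically perfect.
\end{lemma}
\begin{proof}
This is clear for equivalence. Let $C$ be geometrically perfect, let $C'$ be obtained from it by one of the other two operations at coordinate $j$, and let $\mu\in Q(C')$.

If $C'$ is the shortened code, let $\mu_j$ be the point mass at $0$. Removing entry $j$ from a check of $C$ gives a check of $C'$, so the extended point lies in $Q(C)=P(C)$. A random codeword with these marginals has $X_j=0$, and therefore $\mu\in P(C')$.

Suppose instead that $x_j=\lambda x_i$ on $C$ and that $C'$ is the punctured code. Let $\mu_j$ be the image of $\mu_i$ under multiplication by $\lambda$. Given a check $h$ of $C$, removing $h_j$ and replacing $h_i$ by $h_i+\lambda h_j$ gives a check of $C'$. A random word witnessing this check extends to one witnessing $h$ by setting $X_j=\lambda X_i$. So the extended point lies in $Q(C)=P(C)$, and again $\mu\in P(C')$.
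\end{proof}

\section{A Binary Description of the Quaternary Relaxation}
\label{sec:quaternary}
In this section $q=4$. The additive group of $\bF_4$ is $\bZ_2\times\bZ_2$, and its three nonzero homomorphisms to $\bF_2$ are $z\mapsto\Tr(az)$ for $a\in\bF_4^*$.

\subsection{Coordinate Change to the Binary Image}
We use the following description of a single check.

\begin{theorem}[Mauhar, Rusinko and Vernon \cite{mrv}]
\label{thm:kimura}
Let $\nu_1,\dots,\nu_m$ be distributions on $\bZ_2\times\bZ_2$. There are random variables $Y_1,\dots,Y_m$ with these laws and with sum zero if and only if
\[
\bigl(\nu_1(\varphi^{-1}(1)),\dots,\nu_m(\varphi^{-1}(1))\bigr)\in PP_m
\]
for each of the three nonzero homomorphisms $\varphi:\bZ_2\times\bZ_2\to\bZ_2$.
\end{theorem}

The theorem is stated in \cite{mrv} for $m\ge3$. Smaller values of $m$ follow by adding point masses at zero. The coordinates $\beta$ below are also those of \cite{mrv}.

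\begin{definition}
The \emph{binary image} of $C\subseteq\bF_4^n$ is the binary code of length $3n$
\[
B(C)=\{(\Tr(ax_j))_{1\le j\le n,\ a\in\bF_4^*}:x\in C\}.
\]
For $\mu\in\Delta^n$, let $\beta(\mu)\in[0,1]^{3n}$ have entries $\beta(\mu)_{j,a}=\mu_j(\{z:\Tr(az)=1\})$.
\end{definition}

The map $z\mapsto(\Tr(az))_{a\in\bF_4^*}$ sends $\bF_4$ bijectively to the four vertices of the tetrahedron $PP_3$. Hence $\beta$ is an affine bijection from $\Delta^n$ to $(PP_3)^n$, and it sends $P(C)$ onto $P(B(C))$.

\begin{theorem}
\label{thm:image}
The map $\beta$ sends $Q(C)$ onto $Q(B(C))$.
\end{theorem}
\begin{proof}
For a set $D$ of pairs $(j,a)$, define $h^D\in\bF_4^n$ by $h^D_j=\sum_{a:(j,a)\in D}a$. Then
\[
\sum_{(j,a)\in D}\Tr(ax_j)=\Tr(h^D\cdot x).
\]
Since $C$ is closed under scalar multiplication, $D$ is the support of a check of $B(C)$ if and only if $h^D\in C^\perp$.

Let $\mu\in Q(C)$ and let $D$ be such a set. A random word with marginals $\mu$ that satisfies $h^D$ has a binary image with marginals $\beta(\mu)$ and with even sum on $D$. So $\beta(\mu)\in Q(B(C))$.

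Conversely, take a point of $Q(B(C))$. Each triple $\{j\}\times\bF_4^*$ supports a check, so the point equals $\beta(\mu)$ for some $\mu\in\Delta^n$. Let $h\in C^\perp$, and let $\nu_j$ be the image of $\mu_j$ under multiplication by $h_j$. For each $a\in\bF_4^*$, the set $\{(j,ah_j):h_j\ne0\}$ supports a check of $B(C)$. These three checks give exactly the conditions of Theorem~\ref{thm:kimura} for $\nu_1,\dots,\nu_n$. Take the resulting $Y_j$, put $X_j=Y_j/h_j$ when $h_j\neq0$, and sample $X_j$ from $\mu_j$ otherwise. This shows $\mu\in P_h$, and hence $\mu\in Q(C)$.
\end{proof}

\begin{corollary}
\label{cor:puncture}
A code $C$ over $\bF_4$ is geometrically perfect if and only if $B(C)$ is. Geometric perfection over $\bF_4$ is preserved by puncturing.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:image}. Puncturing $C$ once punctures $B(C)$ three times, so the second follows from Theorem~\ref{thm:binary}.
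\end{proof}

\subsection{Series-Parallel Codes}
A \emph{$2$-tree} is a graph built from a single edge by repeatedly adding a vertex adjacent to both ends of an existing edge. Every simple graph with no $K_4$ minor is a subgraph of a $2$-tree \cite{diestel}.

\begin{theorem}
\label{thm:sp}
Every series-parallel code over $\bF_4$ is geometrically perfect.
\end{theorem}
\begin{proof}
Let $G$ have no $K_4$ minor. Then $G$ is a subgraph of a graph $G'$ obtained from a $2$-tree by adding loops and parallel edges. The code $C(G')$ is defined by one check of weight three for each vertex added in building the $2$-tree, one of weight two for each added parallel edge, and one of weight one for each loop. In this order, each check shares at most one coordinate with the union of the earlier ones. So $C(G')$ is cycle-free, and it is geometrically perfect by Theorem~\ref{thm:tree}. The code $C(G)$ is obtained from it by puncturing, so Corollary~\ref{cor:puncture} applies.
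\end{proof}

\begin{exmp}
\label{ex:k23}
The code $C(K_{2,3})$ is equivalent to the code defined by
\[
x_1+y_1=x_2+y_2=x_3+y_3 .
\]
Any two of its nonzero checks share at least two coordinates, so it is not cycle-free. It is nevertheless geometrically perfect over $\bF_4$.
\end{exmp}

\section{Points Outside the Codeword Polytope}
\label{sec:fractional}
We now allow any $q\ge3$. The \emph{density} of a distribution $\nu$ on $\bF$ is the function $z\mapsto q\,\nu(z)$. Thus densities are the nonnegative functions with average $1$, and the uniform distribution has density $1$.

\subsection{Nearly Uniform Coordinates}
The following lemma verifies all checks of a code at once.

\begin{lemma}
\label{lem:pairs}
Let $\mu\in\Delta^n$, and let $N$ be a set of at least two coordinates such that $\mu_j$ has density at least $2/3$ everywhere for each $j\in N$. Suppose that for every pair $\{i,j\}\subseteq N$ there is a random codeword of $C$ whose marginals agree with $\mu$ at $i$, at $j$, and at all coordinates outside $N$. Then $\mu\in Q(C)$.
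\end{lemma}
\begin{proof}
Let $h$ be a check. If its support meets $N$ in at most two coordinates, take one of the given random codewords that has the correct marginals on the support, and resample the other coordinates from $\mu$. This shows $\mu\in P_h$.

Otherwise the support contains three coordinates of $N$, say $1,2,3$, with densities $f_1,f_2,f_3$. Each $3f_s-2$ is a density. For $s=1,2,3$, obtain $\mu^{(s)}$ from $\mu$ by giving coordinate $s$ the density $3f_s-2$ and making the other two of these coordinates uniform. Then
\[
\mu=\tfrac13\bigl(\mu^{(1)}+\mu^{(2)}+\mu^{(3)}\bigr).
\]
To see that $\mu^{(s)}\in P_h$, set aside one of the two uniform coordinates, sample all other coordinates independently, and solve $h\cdot X=0$ for the one set aside. It is uniform, because the other uniform coordinate has a nonzero coefficient in $h$. By convexity, $\mu\in P_h$.
\end{proof}

\subsection{Obstructions over Every Nonbinary Field}
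Our first construction uses two codewords.

\begin{theorem}
\label{thm:twowords}
Let $q\ge3$. Suppose that $C$ contains the indicator vector $u$ of a set $N$, and a codeword $c$ such that
\begin{enumerate}
\item[(a)] $c$ takes at least three values on $N$ and is nonzero somewhere outside $N$;
\item[(b)] every $x\in C$ with $x_l\in\{0,c_l\}$ for all $l\notin N$ lies in $\bF u\cup(c+\bF u)$.
\end{enumerate}
Then $C$ is not geometrically perfect.
\end{theorem}
\begin{proof}
Both conditions survive multiplying $c$ by a nonzero scalar and adding a multiple of $u$ to $c$. We will define $\mu$ so that $\mu_l$ is supported on $\{0,c_l\}$ for $l\notin N$. By (b), any random codeword with marginals $\mu$ then has the form
\begin{equation}
\label{eq:form}
X=Yu+Tc,\qquad Y\in\bF,\quad T\in\{0,1\}.
\end{equation}
The construction depends on the characteristic.

\smallskip
\emph{Case 1: $p$ is odd.} We may assume that $c$ takes three distinct values $0,a,b$ on $N$. If $a$ and $b$ are dependent over $\bF_p$, choose $t$ with $\Tr(ta)=1$. If they are independent, choose $t$ with $\Tr(ta)=1$ and $\Tr(tb)=-1$. In both cases $0,\Tr(ta),\Tr(tb)$ are distinct. Replace $c$ by $tc$ and put
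\[
\psi(z)=e^{2\pi\sqrt{-1}\,\Tr(z)/p},\qquad \omega_j=\psi(c_j).
\]
The numbers $\omega_j$, $j\in N$, take at least three values.

Let $\epsilon=1/8$. For $l\notin N$, let $\mu_l$ be the law of $Tc_l$ with $T$ uniform on $\{0,1\}$. For $j\in N$, let $\mu_j$ have density
\[
f_j(z)=1+2\epsilon\re\bigl(\overline{\omega_j}^{\,2}\,\psi(z)\bigr)\ge\tfrac34 .
\]
Fix a pair $\{i,j\}\subseteq N$, and put $\alpha_0=-\epsilon\omega_i\omega_j$ and $\alpha_1=\epsilon(\omega_i+\omega_j)$. In \eqref{eq:form}, let $T$ be uniform and, given $T=s$, let $Y$ have density $1+4\re(\overline{\alpha_s}\,\psi)$. This is nonnegative because $|\alpha_s|\le1/4$. For $l\in N$, the coordinate $X_l=Y+Tc_l$ has density
\[
1+2\re\bigl(\overline{(\alpha_0+\alpha_1\omega_l)}\,\psi\bigr).
\]
We have $\alpha_0+\alpha_1\omega_l=\epsilon\omega_l^2$ for $l=i$ and $l=j$. Lemma~\ref{lem:pairs} therefore gives $\mu\in Q(C)$.

Suppose that $X$ as in \eqref{eq:form} has marginals $\mu$. Since $p$ is odd, $\psi^2$ is a nontrivial character, so the formula for $f_j$ gives $\bE\,\psi(X_j)=\epsilon\omega_j^2$. Hence
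\[
\epsilon\omega_j^2=\bE[(1-T)\psi(Y)]+\omega_j\,\bE[T\psi(Y)]\qquad(j\in N).
\]
This is a quadratic equation with three distinct roots, which is impossible. So $\mu\notin P(C)$.

\smallskip
\emph{Case 2: $p=2$.} Again assume that $c$ takes three distinct values $0,a,b$ on $N$. Now $a$ and $b$ are independent over $\bF_2$. Choose additive characters $\chi_1,\chi_2:\bF\to\{\pm1\}$ with
\[
\chi_1(a)=\chi_2(b)=-1,\qquad\chi_1(b)=\chi_2(a)=1,
\]
and put $\chi_3=\chi_1\chi_2$ and $\sigma=1-\frac12(\chi_1+\chi_2+\chi_3)$.

Let $\delta=1/5$. For $l\notin N$, let $\mu_l$ be the law of $Tc_l$, where $T=1$ with probability $\delta$. For $j\in N$, let $\mu_j$ have density
\[
f_j(z)=1-\delta+\delta\,\sigma(z+c_j)\ge\tfrac7{10}.
\]
Fix a pair $\{i,j\}\subseteq N$. Since $\chi_1\chi_2\chi_3=1$, there is an $s$ with $\chi_s(c_i+c_j)=1$. Write $\theta=\chi_s(c_i)=\chi_s(c_j)$. In \eqref{eq:form}, let $T=1$ with probability $\delta$, and let $Y$ have density
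\[
\sigma+\tfrac12\chi_s\quad\text{given }T=1,
\qquad\qquad
1-\frac{\delta\theta}{2(1-\delta)}\,\chi_s\quad\text{given }T=0 .
\]
Both functions are nonnegative. In the densities of $X_i$ and $X_j$ the two added multiples of $\chi_s$ cancel, leaving $f_i$ and $f_j$. So $\mu\in Q(C)$ by Lemma~\ref{lem:pairs}.

Suppose that $X$ as in \eqref{eq:form} has marginals $\mu$. Since $c$ is nonzero somewhere outside $N$, we have $\bE\,T=\delta$. Computing $\bE\,\chi_s(X_j)$ in two ways gives
\[
\bE[(1-T)\chi_s(Y)]+\chi_s(c_j)\,\bE[T\chi_s(Y)]=-\tfrac\delta2\,\chi_s(c_j)\qquad(j\in N).
\]
Each $\chi_s$ takes both signs on $\{0,a,b\}$, so $\bE[T\chi_s(Y)]=-\delta/2$ for $s=1,2,3$. Therefore
\[
0\le\bE\bigl[T(1+\chi_1(Y))(1+\chi_2(Y))\bigr]=\delta-\tfrac{3\delta}2<0 .
\]
This contradiction shows $\mu\notin P(C)$.
\end{proof}

\begin{corollary}
\label{cor:notsp}
If $q\ge3$ and $M(C)$ is $U_{2,k}$ with $k\ge4$, or $M(K_4)$, or $F_7$, then $C$ is not geometrically perfect.
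\end{corollary}
\begin{proof}
If $M(C)=U_{2,k}$, then up to equivalence the codewords are
\[
(s,\ y+a_1s,\ \dots,\ y+a_{k-1}s),\qquad s,y\in\bF,
\]
with distinct $a_1,\dots,a_{k-1}$. Let $N$ consist of the last $k-1$ coordinates. The words $u$ and $c$ given by $(s,y)=(0,1)$ and $(s,y)=(1,0)$ satisfy the conditions of Theorem~\ref{thm:twowords}.

If $M(C)=M(K_4)$, then up to equivalence the codewords are
\[
(y_2-y_1,\ y_3-y_2,\ y_1-y_3,\ y_1,\ y_2,\ y_3),\qquad y\in\bF^3 .
\]
If $M(C)=F_7$, then $p=2$ and there is a seventh coordinate $y_1+y_2+y_3$. In both cases let $N$ consist of all but the first three coordinates. Let $u$ be given by $y=(1,1,1)$, and let $c$ be given by $y=(0,1,a)$ with $a\ne0,1$. Condition (a) holds. The first three entries of $c$ are nonzero and sum to zero, so no nonempty proper subset of them sums to zero. A codeword as in (b) therefore agrees with $0$ or with $c$ outside $N$. The codewords that vanish outside $N$ are the multiples of $u$, so (b) holds.
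\end{proof}

\subsection{An Obstruction over All Fields but Two}
The second construction shows that Example~\ref{ex:k23} has no analogue over the remaining fields. In odd characteristic it rests on the familiar fact that three translates of a simplex of dimension at least two can meet pairwise without having a common point (see \cite{hanner}).

\begin{theorem}
\label{thm:k2t}
If $q\notin\{2,4\}$ and $t\ge3$, then $C(K_{2,t})$ is not geometrically perfect.
\end{theorem}
\begin{proof}
Up to equivalence, the code consists of the words $(x_1,y_1,\dots,x_t,y_t)$ for which $x_i+y_i$ has the same value $z$ for all $i$. Let $N$ be the set of coordinates $x_1,\dots,x_t$. We will choose $\delta\in(0,1)$, nonzero elements $b_i\in\bF$ and densities $f_i\ge2/3$. The point $\mu$ gives $x_i$ the density $f_i$, and makes $y_i$ equal to $b_i$ with probability $\delta$ and to $0$ otherwise.

Consider a random codeword whose coordinates $Y_i$ have these laws. Let $g$ be the density of the common sum $Z$, and let $\rho_i$ be the density of $Z$ given $Y_i=b_i$. Then $X_i=Z-Y_i$ has density $f_i$ if and only if
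\begin{equation}
\label{eq:leg}
f_i(x)=g(x)+\delta\bigl(\rho_i(x+b_i)-\rho_i(x)\bigr)\qquad(x\in\bF).
\end{equation}
Conversely, any densities $g,\rho_1,\dots,\rho_t$ with $\delta\rho_i\le g$ arise in this way. Sample $Z$ from $g$, and then set $Y_i=b_i$ with probability $\delta\rho_i(Z)/g(Z)$. If the law of $X_l$ is not prescribed, we may take $\rho_l=g$.

By Lemma~\ref{lem:pairs}, it is enough to arrange that any two of the equations \eqref{eq:leg} have a solution with $\delta\rho_i,\delta\rho_j\le g$, while all of them together have no solution in densities.

\smallskip
\emph{Case 1: $p$ is odd.} Choose $b$ with $\Tr(b)=1$, and put $b_i=b$ and $\delta=1/(3p)$. For $s\in\bF_p$, let $a_s$ be the density equal to $p$ where $\Tr(x)=s$ and to $0$ elsewhere, and put
\[
d_s(x)=a_s(x+b)-a_s(x)=a_{s-1}(x)-a_s(x).
\]
The only linear relations among the $d_s$ are the multiples of $\sum_sd_s=0$. Put $s(1)=0$, $s(2)=1$ and $s(i)=2$ for $i\ge3$, and let
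\[
f_i=1-\delta d_{s(i)}\ge\tfrac23 .
\]
For a pair $\{i,j\}$, the two equations are solved by
\[
g=1-\delta d_{s(i)}-\delta d_{s(j)},\qquad\rho_i=a_{s(j)},\qquad\rho_j=a_{s(i)},
\]
and $\delta\rho_i,\delta\rho_j\le1/3\le g$.

Suppose that all the equations hold. Average them over each fibre of the trace. This replaces $g$ by a function $\bar g$, and $\rho_i$ by $\sum_sr_{i,s}a_s$ for a probability vector $r_i$ on $\bF_p$. We obtain
\[
d_{s(i)}+\sum_{s\in\bF_p}r_{i,s}d_s=\frac{1-\bar g}{\delta}\qquad\text{for every }i.
\]
For each $i$, the coefficients on the left are nonnegative and sum to $2$. The coefficient vectors for different $i$ differ by a constant vector, so they are equal. Their common value has an entry at least $1$ in each of the positions $0,1,2$, which contradicts its sum being $2$.

\smallskip
\emph{Case 2: $p=2$ and $q\ge8$.} Choose $b_1,b_2,b_3$ independent over $\bF_2$, and put $b_i=b_3$ for $i>3$. Choose characters $\chi_1,\chi_2,\chi_3$ such that, for $1\le i,j\le3$, we have $\chi_i(b_j)=-1$ exactly when $i=j$. Write $\chi_S=\prod_{i\in S}\chi_i$. Equation \eqref{eq:leg} now reads
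\begin{equation}
\label{eq:legtwo}
f_i=g-2\delta\rho_i^-,
\end{equation}
where $\rho_i^-$ is the part of the Fourier expansion of $\rho_i$ on the characters $\chi$ with $\chi(b_i)=-1$. Let $\delta=1/18$ and
\[
f_1=1-2\delta(\chi_1+\chi_{12}+\chi_{13}),\qquad
f_2=1-2\delta(-\chi_2+\chi_{12}+\chi_{23}),\qquad
f_i=1\quad(i\ge3).
\]
These densities are at least $2/3$. The following table solves \eqref{eq:legtwo} for every pair $i<j$.
\[
\begin{array}{c|c|c|c}
(i,j) & g & \rho_i & \rho_j\\ \hline
(1,2) & 1-2\delta\chi_{12} & (1+\chi_1)(1+\chi_3) & (1-\chi_2)(1-\chi_3)\\
i=1,\ j\ge3 & 1+2\delta\chi_{123} & (1+\chi_1)(1+\chi_2)(1+\chi_3) & 1+\chi_{123}\\
i=2,\ j\ge3 & 1-2\delta\chi_{123} & (1-\chi_1)(1-\chi_2)(1-\chi_3) & 1-\chi_{123}\\
i\ge3 & 1 & 1 & 1
\end{array}
\]
In each row, $\delta\rho_i,\delta\rho_j\le8\delta\le1-2\delta\le g$.

Suppose that all the equations hold. For a nonempty proper subset $S$ of $\{1,2,3\}$, take $i\in\{1,2,3\}\setminus S$. Neither $f_i$ nor $\rho_i^-$ involves $\chi_S$, so $g$ does not involve it either. Comparing coefficients in \eqref{eq:legtwo} now shows that $\chi_1,\chi_{12},\chi_{13}$ have mean $1$ under $\rho_1$. They therefore equal $1$ almost surely, and so does their product $\chi_{123}$. In the same way, under $\rho_2$ we have $\chi_2=-1$ and $\chi_{12}=\chi_{23}=1$ almost surely, so $\chi_{123}=-1$. Neither $f_1$ nor $f_2$ involves $\chi_{123}$. The coefficient of $\chi_{123}$ in $g$ is thus both $2\delta$ and $-2\delta$, a contradiction.
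\end{proof}

\section{Proof of the Classification}
\label{sec:proof}
It remains to show that every code outside the two classes reduces to one of the codes of \S\ref{sec:fractional}. This takes two lemmas.

\begin{lemma}
\label{lem:sp}
If $q\ge3$ and $C$ is geometrically perfect, then $C$ is series-parallel.
\end{lemma}
\begin{proof}
Every minor of a matroid is a spanning restriction of one of its contractions. If $M(C)$ has a $U_{2,4}$ minor, then some contraction has rank two and simplifies to $U_{2,k}$ with $k\ge4$. Otherwise $M(C)$ is binary. If it then has an $M(K_4)$ minor, some contraction is a binary matroid of rank three containing $M(K_4)$, and this simplifies to $M(K_4)$ or $F_7$. Each of these outcomes contradicts Lemma~\ref{lem:reduction} and Corollary~\ref{cor:notsp}. So $M(C)$ has neither minor.
\end{proof}

Call two vertices of a simple graph \emph{linked} if they are joined by three internally disjoint paths.

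\begin{lemma}
\label{lem:graph}
Let $G$ be a simple graph with no $K_4$ minor. If two nonadjacent vertices are linked, then $C(K_{2,t})$ is a reduction of $C(G)$ for some $t\ge3$. Otherwise $C(G)$ is cycle-free.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be linked. The nonempty interiors of the three paths lie in different components of $G-\{u,v\}$. Otherwise a shortest path in $G-\{u,v\}$ between two different interiors would complete a subdivision of $K_4$.

Suppose that $u$ and $v$ are nonadjacent. Then $t\ge3$ components of $G-\{u,v\}$ have edges to both $u$ and $v$. Contract every component to a vertex, and contract those adjacent to just one of $u,v$ into that vertex. Removing loops, repeated edges and isolated vertices leaves $K_{2,t}$.

Now suppose that every two linked vertices are adjacent. This property passes to induced subgraphs, and we use induction on the number of vertices. The code $C(G)$ is the direct sum of the codes of the blocks of $G$, and the code of an edge or a cycle is defined by at most one check. So we may assume that $G$ is $2$-connected and is not a cycle. It then has linked vertices $u$ and $v$, which are adjacent. At least two of the three paths between them have nonempty interior, so $G-\{u,v\}$ is disconnected.

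Thus $G$ is the union of two smaller induced subgraphs $G_1$ and $G_2$ that share only $u$, $v$ and the edge $uv$. A word lies in $C(G)$ if and only if its restrictions lie in $C(G_1)$ and $C(G_2)$, since the vertex labels on $G_2$ can be shifted by a constant to agree with those on $G_1$. By induction both codes have Tanner graphs that are forests. These forests share only the coordinate $uv$, so their union is a forest.
\end{proof}

We can now prove the classification.

\begin{theorem}
\label{thm:main}
Let $C$ be a linear code over $\bF_q$ with $q\ge3$.
\begin{enumerate}
\item[(i)] If $q=4$, then $C$ is geometrically perfect if and only if it is series-parallel.
\item[(ii)] If $q\ne4$, then $C$ is geometrically perfect if and only if it is cycle-free.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:sp} and Lemma~\ref{lem:sp}. In part (ii), sufficiency is Theorem~\ref{thm:tree}.

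Let $q\neq4$ and let $C$ be geometrically perfect. By Lemma~\ref{lem:sp}, $C$ is equivalent to $C(G)$ for a graph $G$ with no $K_4$ minor. Let $G_0$ be the underlying simple graph. Then $C(G_0)$ is a reduction of $C$. By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:k2t}, no $C(K_{2,t})$ with $t\ge3$ is a reduction of $C(G_0)$. Lemma~\ref{lem:graph} shows that $C(G_0)$ is cycle-free. Restoring a loop or a parallel edge adds a new coordinate together with a check of weight one or two, which creates no cycle. So $C$ is cycle-free.
\end{proof}

\begin{corollary}
\label{cor:consequences}
\leavevmode
\begin{enumerate}
\item[(i)] Geometrically perfect codes over $\bF_q$ are closed under puncturing if and only if $q\in\{2,4\}$.
\item[(ii)] If $q\ge3$, every geometrically perfect code of length $n$ and dimension $k\ge1$ has minimum distance at most $2n/(k+1)$.
\item[(iii)] If $q\ge3$, geometric perfection can be decided from a generator matrix with polynomially many field operations.
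\end{enumerate}
\end{corollary}
\begin{proof}
(i) For $q\in\{2,4\}$ use Theorem~\ref{thm:binary} and Corollary~\ref{cor:puncture}. For other $q$, add the coordinate $z=x_1+y_1$ to the code of Example~\ref{ex:k23}. The three checks $x_i+y_i=z$ show that the new code is cycle-free. Puncturing it at $z$ gives a code that is not geometrically perfect, by Theorem~\ref{thm:k2t}.

(ii) By Lemma~\ref{lem:sp}, the code is equivalent to some $C(G)$. Identifying one vertex from each component does not change the code, so we may assume that $G$ is connected and has $k+1$ vertices. The indicator of a vertex of minimum degree gives a nonzero codeword of weight at most $2n/(k+1)$.

(iii) A matroid is the cycle matroid of a graph with no $K_4$ minor exactly when it can be emptied by removing loops and coloops, deleting elements of parallel pairs and contracting elements of series pairs. These steps can be taken in any order and are found by linear algebra. Reversing them constructs the graph. This decides the case $q=4$. For $q\ne4$, the proof of Theorem~\ref{thm:main} shows that it remains only to test whether two nonadjacent vertices of the underlying simple graph are linked. This takes one maximum flow computation for each pair.
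\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Theorems~\ref{thm:binary} and~\ref{thm:main} together determine, over every finite field, the codes for which some set of parity checks makes linear programming decoding exact. Only over $\bF_2$ and $\bF_4$ does this happen for a code that has no cycle-free Tanner graph.

The decoder of \cite{fsbg} is also defined over finite rings. Our arguments use division by the entries of a check, and they use the matroid of a code, so they do not apply there directly.

\begin{op}
Classify the geometrically perfect linear codes over $\bZ_4$, and more generally over $\bZ_m$.
\end{op}

A tighter relaxation is obtained by imposing several checks jointly. The points constructed in \S\ref{sec:fractional} need not survive this.

\begin{op}
For fixed $r\ge2$, determine the codes $C$ for which $P(C)$ is the intersection of the polytopes $P(C')$ over all codes $C'\supseteq C$ of codimension at most $r$.
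\end{op}

Finally, Theorem~\ref{thm:sp} uses the whole dual code, and many of its checks may be unnecessary.

\begin{op}
Determine how many checks are needed, in the worst case, to describe the codeword polytope of a series-parallel code of length $n$ over $\bF_4$.
\end{op}

\begin{thebibliography}{99}

\bibitem{al}
{\sc A.~Abdi and D.~Lee}, {\em From coordinate subspaces over finite fields to ideal multipartite uniform clutters}, arXiv preprint, 2023.

\bibitem{bg}
{\sc F.~Barahona and M.~Gr\"otschel}, {\em On the cycle polytope of a binary matroid}, Journal of Combinatorial Theory, Series B, 40 (1986), pp.~40--62.

\bibitem{brylawski}
{\sc T.~H. Brylawski}, {\em A combinatorial model for series-parallel networks}, Transactions of the American Mathematical Society, 154 (1971), pp.~1--22.

\bibitem{bl}
{\sc T.~H. Brylawski and D.~Lucas}, {\em Uniquely representable combinatorial geometries}, in Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973), Accademia Nazionale dei Lincei, 1976, pp.~83--104.

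\bibitem{diestel}
{\sc R.~Diestel}, {\em Graph Theory}, 5th ed., Springer, 2017.

\bibitem{etv}
{\sc T.~Etzion, A.~Trachtenberg, and A.~Vardy}, {\em Which codes have cycle-free Tanner graphs?}, IEEE Transactions on Information Theory, 45 (1999), pp.~2173--2181.

\bibitem{fwk}
{\sc J.~Feldman, M.~J. Wainwright, and D.~R. Karger}, {\em Using linear programming to decode binary linear codes}, IEEE Transactions on Information Theory, 51 (2005), pp.~954--972.

\bibitem{fsbg}
{\sc M.~F. Flanagan, V.~Skachek, E.~Byrne, and M.~Greferath}, {\em Linear-programming decoding of nonbinary linear codes}, IEEE Transactions on Information Theory, 55 (2009), pp.~4134--4154.

\bibitem{hanner}
{\sc O.~Hanner}, {\em Intersections of translates of convex bodies}, Mathematica Scandinavica, 4 (1956), pp.~65--87.

\bibitem{kashyap}
{\sc N.~Kashyap}, {\em A decomposition theory for binary linear codes}, IEEE Transactions on Information Theory, 54 (2008), pp.~3035--3058.

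\bibitem{mrv}
{\sc M.~Mauhar, J.~Rusinko, and Z.~Vernon}, {\em H-representation of the Kimura-3 polytope}, arXiv preprint, 2014.

\bibitem{oxley}
{\sc J.~Oxley}, {\em Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{rh}
{\sc E.~Rosnes and M.~Helmling}, {\em Adaptive linear programming decoding of nonbinary linear codes over prime fields}, IEEE Transactions on Information Theory, 66 (2020), pp.~1281--1311.

\bibitem{seymour}
{\sc P.~D. Seymour}, {\em Matroids and multicommodity flows}, European Journal of Combinatorics, 2 (1981), pp.~257--290.

\bibitem{wj}
{\sc M.~J. Wainwright and M.~I. Jordan}, {\em Graphical models, exponential families, and variational inference}, Foundations and Trends in Machine Learning, 1 (2008), pp.~1--305.

\end{thebibliography}

\end{document}
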